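\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CP}{{\bf CP}}
\newcommand{\RP}{{\bf RP}}
\newcommand{\HP}{{\bf HP}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\ho}{\mathring{h}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal pinching in projective spaces]
{The optimal pinching constant for the mean curvature flow in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed submanifold of dimension $n\geq16$ and codimension $q$ in $\CP^N$, with the metric of holomorphic sectional curvature $4$. If $q<n$ and $|A|^2<\frac1{n-1}|H|^2+2$, we show that the mean curvature flow shrinks $\Sigma$ to a round point or converges to a linear $\CP^{n/2}$. The constant $2$ is optimal for $2\leq q<n$. If $q\geq n$, no positive constant suffices, but the conclusion holds once an explicit exponential weight in the K\"ahler angles and $|H|$ is subtracted from $2$. For large $n$, the constant $2$ is also optimal in $\HP^N$ when $4\leq q<n$.
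\end{abstract}
\maketitle

\section{Introduction}

Let $M=\CP^N$ carry the Fubini--Study metric of holomorphic sectional curvature $4$, and let $J$ be its complex structure. Let $\Sigma$ be a closed connected immersed submanifold of dimension $n$ and codimension $q=2N-n$. For $X\in T\Sigma$ we split
$$JX=PX+FX$$
into its tangential and normal parts. The eigenvalues of $P^*P$ are $\cos^2\alpha_1,\dots,\cos^2\alpha_n$, where the $\alpha_i$ are the K\"ahler angles of $\Sigma$. We put
$$s=|P|^2=\sum_i\cos^2\alpha_i .$$
Thus $s=0$ on totally real tangent spaces and $s=n$ on complex ones. The problem is to find the constants $\beta$ for which
\begin{equation}\label{lin}
|A|^2<\frac1{n-1}|H|^2+\beta
\end{equation}
forces the mean curvature flow either to shrink to a round point or to converge to a totally geodesic submanifold.

For $n\geq4$ the best constant is $0$ in Euclidean space (Andrews--Baker \cite{AB}) and $2$ in the unit sphere (Huisken \cite{Hu}, Baker \cite{Ba}), whatever the codimension. In $\CP^N$, Pipoli--Sinestrari \cite{PS} obtained $\beta=2$ for hypersurfaces and $\beta=(n-3-4q)/n$ for $2\leq q<(n-3)/4$. Lei--Xu \cite{LX} improved this to $\beta=2-\frac3n$ for $2\leq q<n-4$. For $q\geq n-4\geq2$ they proved convergence under a nonlinear condition $|A|^2<\psi(|H|^2)$ with $\psi(|H|^2)\leq\frac1{n-1}|H|^2$. To our knowledge these are the best earlier results; see also the survey \cite{LX2}, and \cite{KU}, \cite{V} for related work. They leave two questions open: what is the best constant, and can the restriction on the codimension be removed?

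In this paper we answer both questions for $n\geq16$. We prove that if
\begin{equation}\label{main}
|A|^2<\frac{|H|^2}{n-1}+2-\kappa\exp\Big(-\frac s6-\frac{|H|^2}{6n(n-1)}\Big),
\qquad
\kappa=\begin{cases}0,&q<n,\\ 4,&q\geq n,\end{cases}
\end{equation}
then the flow shrinks to a round point or converges to a linear $\CP^{n/2}$ (Theorem \ref{Tconv}). The number $2$ cannot be increased for any $q\geq2$. For $q\geq n$, condition (\ref{lin}) is insufficient for every $\beta>0$, so the last term in (\ref{main}) cannot be omitted (Theorem \ref{Tsharp}). The last section treats $\HP^N$.

The idea of putting the K\"ahler angle into the pinching condition is due to Han--Li \cite{HL}. For symplectic surfaces in $\CP^2$ they let the constant term be a multiple of $\cos\alpha$, and they combined the evolution equations of the angle and of the curvature. In higher dimension the angles help in two ways. The Codazzi equation bounds $|\nabla A|^2$ below by $2s(n-s)$, which is enough unless the tangent space is almost totally real. In that remaining region the weight in (\ref{main}) takes over, and it is controlled by the evolution equation of $s$. We estimate the quartic terms as in \cite{AB}, and our gradient inequality is a pointwise form of one in \cite{LX}.

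Some cases remain open. We do not treat $n<16$, we make no claim of optimality for hypersurfaces, and for $q\geq n$ we only locate the best $\kappa$ between $2$ and $4$. Also, for $q\geq n$ the right side of (\ref{main}) exceeds $\frac1{n-1}|H|^2$ exactly when $s+\frac{|H|^2}{n(n-1)}>6\log2$. Outside this range our theorem does not contain that of \cite{LX}.

\section{Preliminaries}

We choose orthonormal frames $\{e_i\}$ of $T\Sigma$ and $\{\nu_\alpha\}$ of $N\Sigma$, and sum over repeated indices. Write $A_{ij}=h^\alpha_{ij}\nu_\alpha$ and $H=A_{ii}$, and let $J_{AB}$ be the inner product of $J$ of the $A$-th frame vector with the $B$-th. The curvature tensor of $M$ is
\begin{equation}\label{K}
K_{ABCD}=\delta_{AC}\delta_{BD}-\delta_{AD}\delta_{BC}+J_{AC}J_{BD}-J_{AD}J_{BC}+2J_{AB}J_{CD}.
\end{equation}
In matrix products, $P$ stands for $(J_{ij})$. The Codazzi equation reads
\begin{equation}\label{cod}
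\nabla_kA_{ij}-\nabla_iA_{kj}=J_{ij}Fe_k-J_{kj}Fe_i-2J_{ki}Fe_j .
\end{equation}
Let $\Ao$ be the traceless part of $A$, and set
$$\Box=\frac{\partial}{\partial t}-\Delta,\qquad \varphi=|F|^2=n-s,\qquad S=|\Ao|^2,\qquad x=\frac{|H|^2}{n(n-1)} .$$
Then $\frac1{n-1}|H|^2-|A|^2=x-S$. Since $F$ has rank at most $q$ and operator norm at most $1$, we have $\varphi\leq q$. Since $n-q$ is even, it follows that
\begin{equation}\label{s2}
s\geq2\quad\text{if } q<n .
\end{equation}

At a given point choose a unit normal $\nu=\nu_1$ with $H=|H|\nu$; it is arbitrary if $H=0$. Write $A=h\nu+B$, where $B=\sum_{\alpha>1}h^\alpha\nu_\alpha$ is traceless, and put
$$a=|\ho|^2,\qquad b=|B|^2,\qquad u=|F^*\nu|^2,\qquad Z^2=\sum_{\alpha>1}\langle\ho,h^\alpha\rangle^2,\quad Z\geq0 .$$
Then $S=a+b$, $|h|^2=(n-1)x+a$ and $0\leq u\leq\min\{1,\varphi\}$. Finally, define
\begin{gather*}
R_1=\sum_{\alpha,\beta}\big(\langle h^\alpha,h^\beta\rangle^2+|[h^\alpha,h^\beta]|^2\big),\qquad
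L^{\alpha\beta}_{jk}=J_{j\alpha}J_{k\beta}-J_{k\alpha}J_{j\beta},\\
N_1=4L^{\alpha\beta}_{jk}h^\alpha_{ij}h^\beta_{ik}=2\langle L^{\alpha\beta},[h^\alpha,h^\beta]\rangle,\\
N_2=8J_{\alpha\beta}J_{jk}h^\alpha_{ij}h^\beta_{ik}=4J_{\alpha\beta}\langle h^\alpha,[P,h^\beta]\rangle,\\
D=3|F^*\Ao|^2-3|[P,A]|^2+N_1+N_2 .
\end{gather*}
The quantities $N_1$, $N_2$ and $D$ depend on $A$ only through $\Ao$.

\begin{lemma}\label{Lev}
Along the mean curvature flow,
\begin{align}
\tfrac12\Box x&=-\frac{|\nabla H|^2}{n(n-1)}+x(|h|^2+n+3u),\label{evx}\\
\tfrac12\Box S&=-|\nabla A|^2+\frac1n|\nabla H|^2+R_1-\frac1n|H|^2|h|^2-nS+D.\label{evS}
\end{align}
\end{lemma}

{\it Proof.} In a locally symmetric space one has (see \cite{W}, \cite[Section 2]{HL})
\begin{align*}
\tfrac12\Box|H|^2&=-|\nabla H|^2+|H|^2|h|^2+K_{\alpha k\beta k}H^\alpha H^\beta,\\
\tfrac12\Box|A|^2&=-|\nabla A|^2+R_1-2K_{lijk}h^\alpha_{lk}h^\alpha_{ij}-2K_{lkik}h^\alpha_{lj}h^\alpha_{ij}\\
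&\qquad+K_{\alpha k\beta k}h^\alpha_{ij}h^\beta_{ij}+4K_{\alpha\beta jk}h^\alpha_{ij}h^\beta_{ik}.
\end{align*}
By (\ref{K}), $K_{\alpha k\beta k}=n\delta_{\alpha\beta}+3J_{\alpha k}J_{\beta k}$, which gives (\ref{evx}). In the second formula, the $\delta$-terms of (\ref{K}) contribute $2|H|^2-n|A|^2$. The $J$-terms contribute, in order,
$$-6\tr(Ph^\alpha Ph^\alpha),\qquad -6|PA|^2,\qquad 3|F^*A|^2,\qquad N_1+N_2 .$$
The first two of these add up to $-3|[P,A]|^2$. Subtracting $\frac1{2n}\Box|H|^2$ gives (\ref{evS}). \hfill Q. E. D.

\medskip
Let $c_{ijk}=\langle A_{ij},Fe_k\rangle$. Expanding $|c_{ijk}+c_{jki}+c_{kij}|^2\geq0$ gives
\begin{equation}\label{cub}
-c_{ijk}c_{ikj}\leq\tfrac12|c|^2=\tfrac12|F^*A|^2 .
\end{equation}
The same inequality holds with $\Ao$ or $B$ in place of $A$.

\begin{lemma}\label{Ls}
Along the mean curvature flow,
\begin{equation}\label{evs}
\tfrac12\Box s=-|\nabla P|^2+2|PA|^2-\tfrac14N_2+6|FP|^2,\qquad |\nabla P|^2\leq3|F^*A|^2 .
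\end{equation}
In particular, $\frac12\Box s\geq-3|A|^2$.
\end{lemma}

{\it Proof.} We have $\nabla_kJ_{ij}=c_{kji}-c_{kij}$, so the bound on $\nabla P$ follows from (\ref{cub}). Take a tangent frame with $\overline\nabla_te_i=\nabla_iH$. By (\ref{cod}), $\nabla_kA_{ki}=\nabla_iH+3FPe_i$. Hence
\begin{align*}
(\nabla_t-\Delta)J_{ij}&=(h^\alpha h^\alpha P+Ph^\alpha h^\alpha)_{ij}-2\langle JA_{ki},A_{kj}\rangle\\
&\qquad+3\langle FPe_i,Fe_j\rangle-3\langle Fe_i,FPe_j\rangle .
\end{align*}
Contracting with $J_{ij}$ gives (\ref{evs}). For the last assertion, use
$$\tfrac14|N_2|\leq2|PA|^2+\tfrac12|(JA)^\perp|^2,\qquad |F^*A|^2+|(JA)^\perp|^2=|A|^2 .$$
\hfill Q. E. D.

\section{Pinching estimate}

We first bound the gradient terms, and then the terms coming from the complex structure.

\begin{lemma}\label{Lgrad}
Every submanifold of $\CP^N$ satisfies
$$|\nabla A|^2\geq\frac3{n+8}|\nabla H|^2+2s\varphi .$$
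\end{lemma}

{\it Proof.} Put $T_{kij}=-J_{ki}Fe_j-J_{kj}Fe_i$. By (\ref{cod}), $\nabla A-T$ is totally symmetric. The symmetrization of $T$ vanishes, so $T$ is orthogonal to $\nabla A-T$. Moreover $|T|^2=2s\varphi+2|FP|^2$ and $T_{kii}=-2FPe_k$. The squared norm of a totally symmetric $3$-tensor is at least $\frac3{n+2}$ times that of its trace. Therefore
$$|\nabla A|^2\geq\frac3{n+2}|\nabla H+2FP|^2+\frac12|2FP|^2+2s\varphi .$$
By the Cauchy--Schwarz inequality, the first two terms add up to at least $(\frac{n+2}3+2)^{-1}|\nabla H|^2$. \hfill Q. E. D.

\begin{lemma}\label{LD}
We have
\begin{align}
D&\leq(2\varphi+7)S,\label{D1}\\
D&\leq3ua+3Z+\Big(2\varphi-2u+\frac{22}3\Big)b+4\sqrt{2nuab}.\label{D2}
\end{align}
\end{lemma}

{\it Proof.} Let $\mathring c_{ijk}=\langle\Ao_{ij},Fe_k\rangle$ and $v_i=\mathring c_{ijj}$, so that $N_1=4|v|^2-4\mathring c_{ijk}\mathring c_{ikj}$. For a unit tangent vector $X$, the symmetric part of $X_iFe_j$ has squared norm $\frac12(\varphi+|FX|^2)$. Hence $|v|^2\leq\frac12(\varphi+1)S$, and by (\ref{cub}),
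\begin{equation}\label{N1}
N_1\leq2(\varphi+1)S+2|F^*\Ao|^2 .
\end{equation}
Also $N_2\leq3|[P,A]|^2+\frac43|(J\Ao)^\perp|^2$. Adding these proves (\ref{D1}).

For (\ref{D2}) we insert $\Ao=\ho\nu+B$ in each term. Since $0\leq FF^*\leq I$, we have $\sum_{\alpha>1}\langle F^*\nu,F^*\nu_\alpha\rangle^2\leq u-u^2\leq\frac14$. Thus
\begin{equation}\label{p1}
3|F^*\Ao|^2\leq3ua+3Z+3|F^*B|^2 .
\end{equation}

The part of $N_1$ that is quadratic in $\ho$ vanishes. The part quadratic in $B$ obeys (\ref{N1}) with $F$ replaced by its component orthogonal to $\nu$, whose squared norm is $\varphi-u$. For the mixed part, diagonalize $\ho$ with eigenvalues $\lambda_j$. The mixed part is then $4\sum_{\alpha>1}\sum_{j,k}(\lambda_j-\lambda_k)L^{1\alpha}_{jk}h^\alpha_{jk}$. With $u_j=\langle Fe_j,\nu\rangle$ we have, for $j\neq k$,
$$\sum_\alpha(L^{1\alpha}_{jk})^2\leq|F(u_je_k-u_ke_j)|^2\leq u_j^2+u_k^2 .$$
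Since $\sum_j\lambda_j=0$, we have $\lambda_j^2\leq\frac{n-1}na$, and so
$$\sum_{j,k}(\lambda_j-\lambda_k)^2(u_j^2+u_k^2)=2\sum_ju_j^2(n\lambda_j^2+a)\leq2nua .$$
Altogether,
\begin{equation}\label{p2}
N_1\leq2(\varphi-u+1)b+2|F^*B|^2+4\sqrt{2nuab}.
\end{equation}

Let $B'$ be the component of $JB$ that is normal to $\Sigma$ and orthogonal to $\nu$. The operator $[P,\cdot\,]$ is skew-adjoint on symmetric matrices, so
\begin{align}
N_2&\leq8|[P,\ho]|\,|\langle JB,\nu\rangle|+4|[P,B]|\,|B'|\nonumber\\
&\leq3|[P,A]|^2+\tfrac{16}3|\langle JB,\nu\rangle|^2+\tfrac43|B'|^2 .\label{p3}
\end{align}
Finally, $|F^*B|^2+|\langle JB,\nu\rangle|^2+|B'|^2=b$. Adding (\ref{p1}), (\ref{p2}) and (\ref{p3}) gives (\ref{D2}). \hfill Q. E. D.

\begin{lemma}\label{LQ}
Let $Q=x+2-S$ and $G=|\nabla A|^2-\frac1{n-1}|\nabla H|^2$. Then
\begin{align*}
\tfrac12\Box Q&\geq G+Q|h|^2+(n-2-3u)(2-Q)-\tfrac98-4\sqrt{2nuab}\\
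&\qquad+b\Big[(n-4)x+\tfrac32b+3Q-2\varphi-\tfrac{34}3+5u\Big].
\end{align*}
\end{lemma}

{\it Proof.} Diagonalize $\ho$, and write $b=b_1+b_2$, where $b_1$ comes from the diagonal entries of $B$. Then $Z^2\leq ab_1$ and $|[\ho,B]|^2\leq2ab_2$. By the inequality of Li--Li \cite{LL}, the terms of $R_1$ with $\alpha,\beta>1$ add up to at most $\frac32b^2$. Hence
\begin{equation}\label{quart}
R_1-\frac1n|H|^2|h|^2\leq a|h|^2+4ab+\frac32b^2-2Z^2 .
\end{equation}
Lemma \ref{Lev} now gives
$$\tfrac12\Box Q\geq G+(x-a)|h|^2+n(x+S)-4ab-\tfrac32b^2+2Z^2+3ux-D .$$
Using $x-a=Q-2+b$ and $|h|^2=(n-1)x+a$, we find
\begin{align*}
&(x-a)|h|^2+n(x+S)-4ab-\tfrac32b^2\\
&\qquad=Q|h|^2+(n-2)(2-Q)+b\big[(n-4)x+\tfrac32b+3Q-4\big].
\end{align*}
To finish, apply (\ref{D2}) together with $3u(x-a)=3u(Q-2+b)$ and $2Z^2-3Z\geq-\frac98$. \hfill Q. E. D.

\medskip
Put $w=\kappa e^{-(s+x)/6}$, with $\kappa$ as in (\ref{main}). Condition (\ref{main}) says that $Q>w$.

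\begin{theorem}\label{Tpinch}
Let $n\geq16$, and suppose that the closed submanifold $\Sigma^n\subset\CP^N$ satisfies (\ref{main}). Then there is $\varepsilon>0$ such that, as long as the mean curvature flow exists,
\begin{equation}\label{pres}
S\leq(1-\varepsilon)(x+2)-w .
\end{equation}
\end{theorem}

{\it Proof.} Choose $0<\varepsilon<1/n$ so that $f=Q-w-\varepsilon(x+2)$ is positive initially. Suppose that $f$ vanishes at some point at a first time. There $\Box f\leq0$. We work at this point and show that $\Box f>0$.

The exponential function is convex, so Lemmas \ref{Lev} and \ref{Ls} give
$$\tfrac12\Box w\leq-\frac w{12}(\Box s+\Box x)\leq\frac w2(|h|^2+b)+\frac{w|\nabla H|^2}{6n(n-1)}-\frac w6x(|h|^2+n).$$
Since $w\leq4$ and $\frac1{n-1}+\frac2{3n(n-1)}\leq\frac3{n+8}$, Lemma \ref{Lgrad} yields
$$G-\frac{w|\nabla H|^2}{6n(n-1)}\geq2s\varphi .$$
Now insert $Q=w+\varepsilon(x+2)$ in Lemma \ref{LQ}. By (\ref{evx}), the terms of $\frac12\Box f$ that contain $\varepsilon$ add up to at least
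$$\varepsilon\big[(x+2)(|h|^2-n+2+3u)-x(|h|^2+n+3u)\big]\geq-2n\varepsilon,$$
because $|h|^2\geq(n-1)x$. Thus $\frac12\Box f\geq E-2n\varepsilon$, where
\begin{align*}
E&=2s\varphi+\frac w2(n-1)x+\frac w6x\big((n-1)x+n\big)+(n-2-3u)(2-w)-\frac98\\
&\qquad+b\Big[(n-4)x+\frac32b+\frac52w-2\varphi-\frac{34}3+5u\Big]-4\sqrt{2nuab}.
\end{align*}
It suffices to prove $E\geq2$. We shall use that $Q\geq w$, that is,
\begin{equation}\label{con}
x\geq a+b+w-2 .
\end{equation}

Set $d=4n-10\geq54$ and $k=2n+2\varphi+\frac{10}3-5u$. By (\ref{con}), the second line of $E$ is at least
$$(n-4)ab-4\sqrt{2nuab}+\frac d4b^2-\big(k-(n-\tfrac32)w\big)b .$$
We complete the squares by means of
\begin{equation}\label{sq}
(n-4)ab-4\sqrt{2nuab}\geq-\frac{8nu}{n-4}\geq-\frac{32}3u,\qquad \frac d4b^2-\ell b\geq-\frac{\ell^2}d .
\end{equation}
For $w=0$ this bounds $E$ below by
$$E_0(s,u)=2s(n-s)+2n-\frac{41}8-\frac{50}3u-\frac{k^2}d ,$$
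which is a concave function of $(s,u)$. Its values at six points are bounded below as follows.
$$\begin{array}{c|c|c}
(s,u)&k&\text{lower bound for }E_0\\ \hline
(2,0)&d+28/3&2n-24\\
(2,1)&d+13/3&2n-29\\
(n-1,1)&d/2+16/3&3n-28\\
(n,0)&d/2+25/3&n-13\\
(0,0)&d+40/3&-2n-26\\
(0,1)&d+25/3&-2n-30
\end{array}$$
Recall that $0\leq u\leq\min\{1,n-s\}$. By concavity,
\begin{equation}\label{E0}
E_0\geq3\ \ \text{if } s\geq2,\qquad E_0\geq2-(2n+32)\Big(1-\frac s2\Big)\ \ \text{if } s\leq2 .
\end{equation}

{\it Case 1: $s\geq2$.} Discarding nonnegative terms and using (\ref{sq}), we get
$$E\geq E_0+w\Big[\frac{n-\frac32}d\big(2k-(n-\tfrac32)w\big)-(n-2)\Big].$$
The inequality $4ne^{-s/6}\leq4(n-s)+\frac{14}3$ holds at $s=0$. It holds at $s=n$ because $4ne^{-n/6}\leq64e^{-8/3}<4.5$. By convexity it holds on $[0,n]$, so $nw\leq4\varphi+\frac{14}3$. Therefore $2k-nw\geq4n-8$. As $(n-\frac32)/d\geq\frac14$, the bracket is nonnegative, and $E\geq3$.

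By (\ref{s2}), this case covers $q<n$. In the other two cases $\kappa=4$.

{\it Case 2: $s<2$ and $x\leq18$.} Before completing the square in $b$, we also use $\frac w2(n-1)x\geq\frac w2(n-1)(b+w-2)$, which follows from (\ref{con}). With $\lambda=\frac32n-2$, this gives
\begin{gather*}
E\geq E_0+w\Big[\Gamma+\frac x6\big((n-1)x+n\big)\Big],\\
\Gamma=3u-(n-2)+\frac{n-1}2(w-2)+\frac\lambda d(2k-\lambda w).
\end{gather*}
Here $\lambda/d\geq\frac38$. Also $2k-\lambda w>0$, because $k=4n-2s+\frac{10}3-5u$ and $w\leq4$. Hence
\begin{align*}
\Gamma&\geq n+\frac{11}2-\frac32s-\frac34u-\frac{n-4}{16}w\\
&\geq\frac34n+\frac{23}4-\frac32s\geq\Big(\frac n2+8\Big)\Big(1-\frac s6\Big).
\end{align*}
Furthermore, $\frac x6((n-1)x+n)\geq(\frac n2+8)(\frac x6+\frac{x^2}8)$. On $[0,18]$ we have $1+\frac x6+\frac{x^2}8\geq e^{x/6}$, since $(e^\tau-1-\tau)/\tau^2$ is increasing and is less than $2$ at $\tau=3$. It follows that
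$$E\geq E_0+(2n+32)\Big(1-\frac s6\Big)e^{-s/6}\geq E_0+(2n+32)\Big(1-\frac s2\Big)\geq2 .$$

{\it Case 3: $s<2$ and $x>18$.} The bracket multiplying $b$ in $E$ is at least
$$\tfrac34nx-3n\geq\tfrac n2(x+2)\geq\tfrac n2a .$$
So the second line of $E$ is at least $\frac n2ab-4\sqrt{2nab}\geq-16$. The first line is at least $2(n-5)-\frac98$, because $\frac w2(n-1)x\geq(n-2)w$. Hence $E\geq2n-28\geq4$.

In all cases $\frac12\Box f\geq2-2n\varepsilon>0$, a contradiction. \hfill Q. E. D.

\section{Long time behavior and convergence}

Let $[0,T)$ be the maximal interval of existence of the flow $\Sigma_t$. We use two known results.

\begin{itemize}
\item[(I)] A complete manifold of dimension $n\geq4$ with bounded curvature is compact if its complex sectional curvatures are at least $\delta\,\mathrm{scal}>0$ for a constant $\delta>0$ (Brendle--Schoen \cite{BS}; see also \cite{LT}).
\item[(II)] For each compact Riemannian manifold and each $n\geq4$ there is a constant $b_0$ such that every closed $n$-dimensional submanifold with $|A|^2<\frac1{n-1}|H|^2-b_0$ shrinks to a round point in finite time (Liu--Xu--Zhao \cite{LXZ}).
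\end{itemize}

\begin{theorem}\label{Tround}
In the situation of Theorem \ref{Tpinch}, if $|A|$ is unbounded on $[0,T)$, then $T<\infty$ and $\Sigma_t$ shrinks to a round point.
\end{theorem}

{\it Proof.} Choose $(p_j,t_j)$ so that $|A|(p_j,t_j)=\max_{\Sigma\times[0,t_j]}|A|\to\infty$, and rescale parabolically to make this value $1$. A subsequence converges to a complete connected ancient flow in ${\bf R}^{2N}$ with $|A|\leq1$, and $|A|=1$ at the base point at time $0$. By (\ref{pres}), the limit satisfies $S\leq(1-\varepsilon)x$. So $\phi=x-S\geq\varepsilon x$, and $\phi>0$ at the base point.

In Euclidean space $G\geq0$, and (\ref{quart}) gives
$$\tfrac12\Box\phi\geq(\phi+b)|h|^2-4ab-\tfrac32b^2\geq0,$$
since $|h|^2\geq(n-1)S$. By the strong maximum principle, $\phi>0$ on the whole time $0$ slice.

For a Hermitian $n\times n$ matrix $m$, the Cauchy--Schwarz inequality applied to the $n-1$ numbers $m_{11}+m_{22},m_{33},\dots,m_{nn}$ shows that
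$$2(m_{11}m_{22}-|m_{12}|^2)\geq\frac{(\tr m)^2}{n-1}-|m|^2 .$$
Apply this to each $h^\alpha$ in an arbitrary unitary basis of the complexified tangent space. By the Gauss equation, all complex sectional curvatures of the slice are at least $\phi/2$. Also $0<\mathrm{scal}\leq|H|^2\leq n(n-1)\phi/\varepsilon$. By (I), the slice is compact.

Since $\Sigma$ is connected, the rescalings of the whole of $\Sigma_{t_j}$ converge to this slice. Undoing the scaling, we get
$$\min_{\Sigma_{t_j}}\Big(\frac{|H|^2}{n-1}-|A|^2\Big)\to\infty .$$
Now (II) applies to $\Sigma_{t_j}$ for large $j$. \hfill Q. E. D.

\begin{theorem}\label{Tconv}
Let $\Sigma^n\subset\CP^N$ be a closed connected immersed submanifold with $n\geq16$ that satisfies (\ref{main}). Then either the mean curvature flow shrinks to a round point in finite time, or it exists for all time and converges smoothly to a linear $\CP^{n/2}$. In particular, $\Sigma$ is diffeomorphic to $S^n$ or $\CP^{n/2}$.
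\end{theorem}

{\it Proof.} By Theorem \ref{Tround} we may assume that $|A|$ is bounded. Then $T=\infty$, and all derivatives of $A$ are bounded for $t\geq1$. The volume decreases, so the diameter is bounded and $\int_0^\infty\!\int|H|^2<\infty$. Hence every sequence of times tending to infinity has a subsequence along which $\Sigma_t$ converges smoothly, after reparametrization, to a minimal immersion.

Such a limit satisfies $S\leq2-w$. It also satisfies $s\geq2$: for $q<n$ this is (\ref{s2}), and for $q\geq n$ it follows from $4e^{-s/6}\leq2$. We regard the limit as a static flow and apply (\ref{evS}), Lemma \ref{Lgrad}, (\ref{D1}) and the bound $R_1\leq\frac32S^2$ of \cite{LL}. This gives
$$\tfrac12\Delta S\geq2s\varphi+\Big(n-\frac32S-2\varphi-7\Big)S\geq2\varphi(s-S)+(n-10)S .$$
Both terms on the right are nonnegative. Integrating, we find $S\equiv0$ and $\varphi\equiv0$. So every limit is a linear $\CP^{n/2}$. In particular, $\max|A|\to0$ and $\max\varphi\to0$ as $t\to\infty$.

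It remains to show that the whole flow converges. The eigenvalues of $P^*P$ are at least $1-\varphi$. Also $|N_2|\leq8S$ and $|F^*A|^2\leq\varphi|A|^2$. So (\ref{evs}) gives
$$\tfrac12\Box\varphi\leq-\frac2n|H|^2+5\varphi|A|^2-6(1-\varphi)\varphi .$$
By Lemma \ref{Lev} and (\ref{D1}),
$$\tfrac12\Box|A|^2\leq|H|^2-(n-7)S+\Big(\frac32|A|^2+3\varphi\Big)|A|^2 .$$
For large $t$ these combine to $\frac12\Box(|A|^2+n\varphi)\leq-(|A|^2+n\varphi)$. Thus $|A|$ decays exponentially, and by interpolation so do its derivatives. Therefore the immersions converge smoothly. \hfill Q. E. D.

\section{Sharpness of the pinching condition}

We shall use that a complete totally geodesic submanifold of $\CP^N$ of dimension $n\geq2$ is a linear $\CP^{n/2}$ or a totally real $\RP^n$ \cite{Wo}. Call $\Sigma$ {\it exceptional} if its flow neither shrinks to a round point nor converges smoothly to a totally geodesic immersion.

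\begin{theorem}\label{Tsharp}
Let $n\geq3$.
\begin{itemize}
\item[(i)] If $q\geq2$, there are exceptional submanifolds $\Sigma_r\subset\CP^N$ such that $|A|^2-\frac1{n-1}|H|^2\to2$ and $|H|\to\infty$ uniformly as $r\to0$. Hence neither the number $2$ nor the coefficient $\frac1{n-1}$ in (\ref{main}) can be increased.
\item[(ii)] If $q\geq n$, there are exceptional submanifolds on which $|A|$ and $s$ are arbitrarily small. Hence (\ref{lin}) is insufficient for every $\beta>0$, and $\kappa$ in (\ref{main}) cannot be taken smaller than $2$.
\end{itemize}
\end{theorem}

{\it Proof.} (i) Let $\gamma(\tau)$ be a simple closed geodesic, and let $W$ be the bundle of vectors orthogonal to $\gamma'$ and $J\gamma'$. Its rank is $n+q-2\geq n$. Each nonzero vector of $W$ spans, together with $\gamma'$, a totally geodesic $\RP^2$. So the holonomy of $W$ is $-1$, and $W$ has a parallel subbundle $V$ of rank $n$. Put
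$$\Sigma_r=\{\exp(r\xi):\xi\in V,\ |\xi|=1\}.$$
This is an $S^{n-1}$-bundle over a circle. Its fundamental group is infinite, so it is exceptional.

In Fermi coordinates along $\gamma$, $\Sigma_r$ is a round cylinder, the metric is Euclidean up to $O(r^2)$, and the Christoffel symbols are $O(r)$. Let $e_1$ be the unit vector in the direction of $\partial_\tau$, let $\Pi$ be the projection onto $e_1^\perp$ in $T\Sigma_r$, and let $\eta=-\partial_r$. Then $A=r^{-1}\Pi\,\eta+O(r)$. The Jacobi field $\partial_\tau$ has length $\cos r$, so $\langle A_{11},\eta\rangle=-\tan r$. Expanding the squares,
$$\frac{|H|^2}{n-1}-|A|^2=\frac2r\langle A_{11},\eta\rangle+O(r^2)=-2+O(r^2).$$

(ii) Since $q\geq n$, we have $\RP^n\subset\CP^n\subset\CP^N$. Let $X\neq0$ be a Killing field on $\RP^n$. The second variation of volume in the normal direction $JX$ is
$$\int|\nabla X|^2-(n+3)|X|^2=-4\int|X|^2<0 .$$
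So there are embeddings of $\RP^n$, arbitrarily $C^2$-close to the standard one, with smaller volume. Their flows cannot shrink to a round point, since $\RP^n$ is not a sphere. A totally geodesic immersion of $\RP^n$ must cover a standard $\RP^n$, so its volume is at least the standard volume. As the flow decreases volume, it cannot converge to such an immersion. \hfill Q. E. D.

\section{Another pinching estimate: the quaternionic case}

The same method gives the optimal constant in $\HP^N$, normalized to have sectional curvatures in $[1,4]$. In this section $q=4N-n$, and $C$ denotes absolute constants.

\begin{theorem}\label{THP}
There is $n_0$ with the following property. Let $\Sigma^n\subset\HP^N$ be a closed connected immersed submanifold with $n\geq n_0$, $q<n$ and $|A|^2<\frac1{n-1}|H|^2+2$. Then the mean curvature flow shrinks to a round point or converges smoothly to a linear $\HP^{n/4}$. For $q\geq4$ the constant $2$ is optimal.
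\end{theorem}

{\it Proof.} Let $J_1,J_2,J_3$ be a local orthonormal basis of the quaternionic structure. Define $P_\mu,F_\mu,s_\mu,\varphi_\mu,u_\mu,D_\mu$ from $J_\mu$ as before, and let $\varphi,u,D$ now denote the sums over $\mu$. The curvature tensor is (\ref{K}) with the $J$-terms summed over $\mu$. So Lemma \ref{Lev} is unchanged, and Lemma \ref{LD} applies to each $D_\mu$. As in (\ref{s2}), $s_\mu\geq2$.

We first show that
\begin{equation}\label{hp1}
\varphi\leq2n .
\end{equation}
Let $\pi$ be the orthogonal projection of $TM$ onto $T\Sigma$, and let $\bar\pi=\frac14(\pi+\sum J_\mu\pi J_\mu^{-1})$. This is the orthogonal projection of $\pi$ onto the space of endomorphisms commuting with all $J_\mu$. Hence
$$\frac14\Big(n+\sum_\mu s_\mu\Big)=\langle\pi,\bar\pi\rangle=|\bar\pi|^2\geq\frac{n^2}{n+q}\geq\frac n2,$$
which is (\ref{hp1}).

Next we estimate the gradient terms. Rotate the $J_\mu$ so that the matrix $\langle P_\mu,P_\sigma\rangle$ is diagonal. Then so is $\langle F_\mu,F_\sigma\rangle=n\delta_{\mu\sigma}-\langle P_\mu,P_\sigma\rangle$. Put $Y=\sum s_\mu\varphi_\mu\geq2\varphi$. The tensor $T$ of Lemma \ref{Lgrad} is now a sum over $\mu$, and
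$$|T|^2=2Y+2\sum_{\mu,\sigma}\langle F_\mu P_\sigma,F_\sigma P_\mu\rangle,\qquad \tr T=-2\sum_\mu F_\mu P_\mu .$$
Since $|F_\mu P_\sigma|^2\leq\min\{\varphi_\mu,s_\sigma\}$, we have
$$|F_\mu P_\sigma|\,|F_\sigma P_\mu|\leq\min\{\varphi,\sqrt Y\}\leq\frac{2Y}{\sqrt n}.$$
For the last step, note that $Y\geq\frac n2\varphi$ if $\varphi\leq\frac n2$, and $Y\geq n$ otherwise. Therefore, for large $n$,
\begin{equation}\label{hp2}
G\geq|T|^2-\frac6{n+2}|\tr T|^2\geq\Big(2-\frac C{\sqrt n}\Big)Y\geq\frac{19}5\varphi .
\end{equation}

The proof of Lemma \ref{LQ} now gives
\begin{align*}
\tfrac12\Box Q&\geq G+Q|h|^2+(n-2-3u)(2-Q)-C-C\sqrt{nab}\\
&\qquad+b\big[(n-4)x+\tfrac32b+3Q-2\varphi-C\big].
\end{align*}
Consider a first zero of $f=Q-\varepsilon(x+2)$, where $\varepsilon<1/n$. We complete the squares as in (\ref{sq}), with $w=0$, and use (\ref{hp1}) and (\ref{hp2}). This yields
\begin{align*}
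\tfrac12\Box f&\geq\frac{19}5\varphi+2n-\frac{(2n+2\varphi+C)^2}{4n-10}-C\\
&\geq n+\frac95\varphi-\frac{\varphi^2}n-C\geq\frac35n-C .
\end{align*}
This is positive for large $n$. Hence $S\leq(1-\varepsilon)(x+2)$ is preserved.

If $|A|$ is unbounded, the proof of Theorem \ref{Tround} applies without change. Otherwise the flow subconverges to a minimal immersion with $S\leq2$. On this limit, (\ref{evS}), (\ref{D1}), (\ref{hp1}) and (\ref{hp2}) give
$$\tfrac12\Delta S\geq\frac{19}5\varphi+(n-24-2\varphi)S\geq\Big(\frac45n-24\Big)S .$$
So $S\equiv0$, and then $\varphi\equiv0$. The limit is thus a linear $\HP^{n/4}$. The ambient metric is real analytic, so Simon's theorem \cite{S} upgrades subconvergence to convergence.

For $q\geq4$, optimality follows from the tubes of Theorem \ref{Tsharp}(i), with $W$ the orthogonal complement of $\gamma',J_1\gamma',J_2\gamma',J_3\gamma'$. \hfill Q. E. D.

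\begin{remark}
The threshold $n_0$ in Theorem \ref{THP} has not been made explicit. For $q\geq n$ a quaternionic analogue of (\ref{main}) would have to account for the totally geodesic $\CP^{n/2}$ as well as $\RP^n$. We do not pursue this here.
\end{remark}

\end{document}
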